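\documentclass[aps,prd,onecolumn,nofootinbib]{revtex4-2}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true]{hyperref}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{The effect of spin-curvature coupling and orbital shear on interferometric visibility in stationary axisymmetric spacetimes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this article, we derive from the Dirac equation the visibility of an interferometer whose arms are the co-rotating and counter-rotating circular orbits of a stationary axisymmetric spacetime. The existing result for this interferometer treats the wave packet as rigid, neglects spin-curvature coupling and is evaluated in a weak field. It predicts a visibility that revives indefinitely. We remove the three approximations. For stable nonresonant orbits, we obtain the evolution of the packet with an error that vanishes in the semiclassical limit for all times $t=o(m/\hbar)$, and we give the visibility of Gaussian packets in closed form. Two effects modify the known Wigner rotation factor. Frame dragging deforms the packet differently in the two arms, which lowers the visibility already at order $\hbar^0$. Spin-curvature coupling displaces the packets along the orbit, which gives a Gaussian decay when the spacetime is static. Our assumptions hold at every radius of the Kerr spacetime where both orbits are stable, and there we show that the revivals die out for every value of the rotation parameter. We also show that reversing the spin in one arm turns the interferometer into a null test of frame dragging.
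\end{abstract}

\maketitle

\section{Introduction}

Interference has served as a probe of rotation since Sagnac compared two light beams sent in opposite directions around a turning platform \cite{Sagnac}. General relativity has a counterpart of this comparison in which it is the source of gravity that rotates. Two clocks on the same circular orbit, falling freely in opposite senses, then record different periods. This is the gravitomagnetic clock effect \cite{Cohen}. Gyroscopes carried on such orbits also precess \cite{Rindler}, and Bini, Jantzen and Mashhoon \cite{Bini} related the two phenomena by studying parallel transport between the events at which the orbits meet.

Zych \textit{et al.} \cite{Zych} observed that a quantum clock in a superposition of two paths stores which-way information, so that a difference of proper times appears as a loss of visibility. Basso and Maziero \cite{BM} applied this idea to a spin-$1/2$ quanton in a superposition of co-rotating and counter-rotating circular geodesics. Using the local Wigner rotations of Terashima and Ueda \cite{Terashima}, they found
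\begin{equation}
 \mathcal V=\Big|\cos\frac{\varphi_+-\varphi_-}{2}\Big|, \label{eq:old}
\end{equation}
where $\varphi_\pm$ are the Wigner angles of the arms, and concluded that the visibility is lost and recovered periodically. They evaluated the angles for a weak field and slow rotation, took the wave packet to be rigidly transported, and left the effect of spin-curvature coupling \cite{Papapetrou} as an open problem. The same method has been applied to other interferometers \cite{BM2}.

Several parts of this problem have been studied separately. Spin transport on Kerr geodesics is known exactly \cite{Lanzagorta,Farooqui}. The spin-curvature force follows from the WKB expansion of the Dirac equation \cite{Audretsch,Oancea}. Its correction to the Wigner angle was studied in Ref.~\cite{Alsing}, and Jana \textit{et al.} \cite{Jana} recently computed the force to first order in the rotation parameter of a black hole. Wakakuwa \cite{Wakakuwa} proposed a clock interferometer sensitive to frame dragging, working in a weak field with classical paths. Momentum-dependent Wigner rotations are known to decohere a spin \cite{TU2}, and Stern-Gerlach forces \cite{Englert} and gravity gradients \cite{Roura} are known to reduce contrast. Closest to our aim, Mieling \cite{Mieling} used a formal WKB expansion of a multicomponent scalar field to obtain an overlap formula containing both the internal state and the shapes of two Gaussian packets, and noted that unequal deformation lowers the visibility. The shapes are inputs to that formula, and spin enters phenomenologically. To our knowledge, the visibility of the interferometer of Ref.~\cite{BM} has not been determined with either deformation or spin-curvature coupling included.

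Here we determine it with both included, in a field of arbitrary strength and with an error estimate. The difficulty is that spin-curvature coupling affects the visibility only after a time of order $\hbar^{-1/2}$ or longer, so an expansion in $\hbar$ at fixed time cannot describe the resulting decay. We therefore construct approximate stationary states, or quasimodes, of the Dirac equation on the stable circular orbits. This technique is classical for scalar waves \cite{Ralston}, and the relation between Dirac energy levels and circular geodesics was discussed in Ref.~\cite{Dolan}. The visibility then takes the form of a Loschmidt echo \cite{Gorin}. Our main result is Eq.~(\ref{eq:main}), of which Eq.~(\ref{eq:old}) is one factor. For a rotating source, the other factors survive the limit $\hbar\to0$.

The article has four further sections. In Sec.~\ref{sec:dirac}, we recall the Dirac dynamics in curved spacetimes. In Sec.~\ref{sec:packets}, we derive the long-time evolution of wave packets on circular geodesics. In Sec.~\ref{sec:vis}, we compute the visibility, bound its revivals, and specialize to the Kerr spacetime and to an Earth-like environment. We conclude in Sec.~\ref{sec:con}.

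\section{Dirac Dynamics in Curved Spacetimes}
\label{sec:dirac}

\subsection{Spinors in Local Frames}

We set $G=c=1$, define $z=\pi/2-\theta$, and consider the metric
\begin{equation}
 ds^2=g_{AB}\,dx^Adx^B+g_{rr}dr^2+g_{zz}dz^2,\qquad A,B\in\{t,\phi\},
\end{equation}
whose components are smooth functions of $(r,z)$, even in $z$. We assume that the surfaces of constant $t$ are spacelike Cauchy surfaces of the region considered, as they are in the Kerr exterior. No field equations are imposed, and we call the metric static if $g_{t\phi}=0$. Near the orbits we use the tetrad of the zero angular momentum observers,
\begin{equation}
 e^0=\mathcal N dt,\quad e^1=\sqrt{g_{rr}}\,dr,\quad e^2=\sqrt{g_{\phi\phi}}\Big(d\phi+\frac{g_{t\phi}}{g_{\phi\phi}}dt\Big),\quad e^3=\sqrt{g_{zz}}\,dz, \label{eq:tetrad}
\end{equation}
with $\mathcal N=(-g^{tt})^{-1/2}$. This frame turns once around the axis, so spinor components are antiperiodic in $\phi$. We choose
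\begin{equation}
 i\gamma^0=\begin{pmatrix}I&0\\0&-I\end{pmatrix},\quad
 i\gamma^j=\begin{pmatrix}0&\sigma_j\\-\sigma_j&0\end{pmatrix},\quad
 \Sigma_j=\begin{pmatrix}\sigma_j&0\\0&\sigma_j\end{pmatrix},
\end{equation}
so that $\{\gamma^a,\gamma^b\}=2\eta^{ab}$ with $\eta=\mathrm{diag}(-1,1,1,1)$, and $\gamma^1\gamma^2=i\Sigma_3$.

A quanton moving in the $\phi$ direction with angular momentum per unit mass $L=u_\phi$ has the local velocity $u^a=(\sec\zeta,0,\tan\zeta,0)$, where $\tan\zeta=L/\sqrt{g_{\phi\phi}}$. Its comoving azimuthal axis is $n^a=(\tan\zeta,0,\sec\zeta,0)$. Let $\chi_s$, $s=\pm1/2$, be the unit eigenvectors of $\sigma_3/2$. The unitary Foldy-Wouthuysen matrix $T_L=e^{-i\zeta\gamma^2/2}$ \cite{FW} gives the spin states
\begin{equation}
 w_s=T_L\begin{pmatrix}\chi_s\\0\end{pmatrix}=\begin{pmatrix}\cos(\zeta/2)\,\chi_s\\ \sin(\zeta/2)\,\sigma_2\chi_s\end{pmatrix}. \label{eq:w}
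\end{equation}
Direct multiplication shows that
\begin{equation}
 (1+iu_a\gamma^a)w_s=0,\qquad Sw_s=s\,w_s,\qquad S:=-\tfrac i2\gamma^1n_a\gamma^a. \label{eq:S}
\end{equation}
The matrix $S$ is obtained from $\Sigma_3/2$ by a boost. Hence it is diagonalizable, with eigenvalues $\pm1/2$.

\subsection{Time Evolution}

Let $\eps=\hbar/m$ be the reduced Compton wavelength. We measure lengths and times in a fixed unit comparable to the orbital radius, so that $\eps$ is the small parameter. The Dirac equation reads
\begin{equation}
 (1+\eps\mathcal D)\psi=0,\qquad \mathcal D=\gamma^ae_a^{\ \mu}(\partial_\mu+\Gamma_\mu),\qquad \Gamma_\mu=\tfrac14\omega_{\mu ab}\gamma^a\gamma^b,
\end{equation}
where $\omega_{\mu ab}=g(e_a,\nabla_\mu e_b)$. Its Cauchy problem is well posed and conserves $\|\psi\|^2=\int\psi^\dagger\psi\,dV$, where $dV$ is the volume element of a slice \cite{Dimock}. The evolution $U(t)$ is therefore unitary, and by axial symmetry it preserves each Fourier mode in $\phi$.

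We need two standard facts. The time derivative enters $1+\eps\mathcal D$ as $\eps\gamma^0\mathcal N^{-1}\partial_t$, so Duhamel's formula gives
\begin{equation}
 \|\Psi(t)-U(t)\Psi(0)\|\le\frac1\eps\int_0^t\|\mathcal N(1+\eps\mathcal D)\Psi(t')\|\,dt' \label{eq:duhamel}
\end{equation}
for every smooth $\Psi$ of compact spatial support. The Lichnerowicz identity \cite{Lich} gives
\begin{equation}
 P:=\tfrac12(1+\eps\mathcal D)(1-\eps\mathcal D)=\tfrac12\big(1-\eps^2\nabla^\mu\nabla_\mu+\tfrac14\eps^2\mathcal R\big), \label{eq:P}
\end{equation}
where $\mathcal R$ is the scalar curvature.

\section{Wave Packets on Circular Geodesics in Stationary Axisymmetric Spacetimes}
\label{sec:packets}

\subsection{Orbital Frequencies and Wigner Rotation}

For constant $u_A=(-E,L)$, define $W(r,z)=\frac12(1+g^{AB}u_Au_B)$. An equatorial circular geodesic satisfies $W=\partial_rW=0$. We assume it is stable, meaning that $W_{rr}:=\partial_r^2W>0$ and $W_{zz}:=\partial_z^2W>0$. Since $\partial_EW=-u^t\neq0$, the implicit function theorem gives a smooth family of such orbits, with radius $r(L)$ and energy $E(L)$. A prime will denote $d/dL$ along this family. Differentiating $W=0$ gives $E'=u^\phi/u^t=:\Omega$. The radial and vertical epicyclic frequencies, and two parameters that will fix the transverse widths of the packet, are
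\begin{equation}
 \kappa=\frac{\sqrt{W_{rr}/g_{rr}}}{u^t},\quad \nu=\frac{\sqrt{W_{zz}/g_{zz}}}{u^t},\quad \mu_r=g_{rr}u^t\kappa,\quad \mu_z=g_{zz}u^t\nu. \label{eq:freq}
\end{equation}

Let $\xi=\partial_t+\Omega\partial_\phi$ be the Killing field tangent to a given orbit. The geodesic condition is $\xi^A\xi^B\partial_rg_{AB}=0$. We suppose that $\partial_rg_{\phi\phi}>0$ and that this equation has two roots $\Omega_+>\Omega_-$, both describing stable timelike orbits. They satisfy
\begin{equation}
 \partial_rg_{t\phi}+\Omega_\pm\partial_rg_{\phi\phi}=\pm\sqrt{-\det(\partial_rg_{AB})}. \label{eq:roots}
\end{equation}
The tetrad commutes with $\xi$, so $\xi^\mu\omega_{\mu ab}=g(e_a,\nabla_{e_b}\xi)$. On the equator, the only nonzero components of $\nabla\xi$ are $\nabla_r\xi_A=-\nabla_A\xi_r=\frac12\xi^B\partial_rg_{AB}$, and their contraction with $\xi^A$ vanishes on the orbit. Thus $\nabla\xi$ generates a rotation in the plane of $e_1$ and $n$:
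\begin{equation}
 \xi^\mu\Gamma_\mu=-i\varpi S,\qquad \varpi=\frac{n^A\xi^B\partial_rg_{AB}}{2\sqrt{g_{rr}}}. \label{eq:conn}
\end{equation}
In coordinates, $n=(L\partial_t+E\partial_\phi)/\sqrt{-\det g_{AB}}$. By the geodesic condition, $n^A\xi^B\partial_rg_{AB}$ equals $(E-\Omega L)/\sqrt{-\det g_{AB}}$ times the left side of Eq.~(\ref{eq:roots}). Since $E-\Omega L=1/u^t$, we obtain
\begin{equation}
 \varpi_\pm=\pm\frac{\vartheta}{u^t_\pm},\qquad \vartheta=\frac12\sqrt{\frac{\det(\partial_rg_{AB})}{g_{rr}\det(g_{AB})}}. \label{eq:theta}
\end{equation}
This is the classical gyroscope precession \cite{Rindler,Bini}, written so as to show that the Wigner rotation rates per unit proper time are equal and opposite on the two orbits. Subtracting the trivial rotation of the frame leaves the precession frequency
\begin{equation}
 \lambda=\Omega-\varpi.
\end{equation}

From now on, $L$ ranges over two small disjoint compact intervals, one for each sense of rotation, on which we assume the nonresonance conditions
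\begin{equation}
 \kappa\ne2\nu,\qquad\kappa\ne|\varpi|,\qquad\nu\ne|\varpi|. \label{eq:nonres}
\end{equation}
We verify them for the Kerr metric in Sec.~\ref{sec:kerr}. The constants implied by $O(\cdot)$ and $\lesssim$ will be independent of $\eps$, $t$ and $L$, and of the packet width $\Delta$ introduced below.

\subsection{Long-Time Dynamics}

Fix a smooth cutoff $\rho(r,z)$, compactly supported in the domain of the tetrad and equal to one near all the orbits considered. For $L\in\eps\mathbb Z$ and a two-component Schwartz function $f(x,y)$, define
\begin{equation}
 \Phi_L[f]=\mathcal K_L\,\rho\,e^{iL\phi/\eps}\,T_L\,e^{i\Sigma_3\phi/2}\begin{pmatrix}f(x,y)\\0\end{pmatrix},\qquad x=\frac{r-r(L)}{\sqrt\eps},\quad y=\frac z{\sqrt\eps}. \label{eq:Phi}
\end{equation}
Here $T_L$ and $\mathcal K_L=(2\pi\eps\sqrt{g_{rr}g_{\phi\phi}g_{zz}})^{-1/2}$ are evaluated on the orbit. The factor $e^{i\Sigma_3\phi/2}$ refers the spin to nonrotating axes. States with different $L$ are orthogonal: two of them can share a Fourier mode only through opposite values of $s$, and the spinors (\ref{eq:w}) with opposite $s$ are orthogonal for any two values of $\zeta$. Expanding $dV$ about the orbit gives
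\begin{equation}
 \langle\Phi_L[f]|\Phi_L[\tilde f]\rangle=\langle f|\tilde f\rangle+O\big(\sqrt\eps\,\|f\|_*\|\tilde f\|_*\big), \label{eq:iso}
\end{equation}
where $\|f\|_*$ is the $L^2$ norm of a fixed, sufficiently high power of $1+x^2+y^2-\partial_x^2-\partial_y^2$ applied to $f$.

To find the evolution of these states, we apply the operator (\ref{eq:P}) to
\begin{equation}
 \exp\Big\{\frac i\eps\big[(L+\eps s)\phi-(E+\eps\omega)t\big]\Big\}\,G(r,z), \label{eq:ansatz}
\end{equation}
where $G$ is a four-spinor and the constant $\omega$ is to be determined. With $\pi_A=(-\omega,s)$, the action on $G$ is exactly
\begin{equation}
 P=W+\eps g^{AB}u_A(\pi_B-i\Gamma_B)-\frac{\eps^2}2\big(g^{rr}\partial_r^2+g^{zz}\partial_z^2\big)+\eps^2\big(b^r\partial_r+b^z\partial_z+b^0\big).
\end{equation}
The $b$'s are smooth matrices independent of $\eps$. Only $b^0$ depends on $\omega$, and it does so quadratically. We pass to $(x,y)$ and expand the coefficients about the orbit. Using Eqs.~(\ref{eq:freq}) and (\ref{eq:conn}), we find $P=\eps P_0+\eps^{3/2}P_1+\eps^2P_2$, with
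\begin{align}
 P_0&=u^t\,(h_L+s\Omega-\varpi S-\omega),\\
 h_L&=\frac\kappa2\big(\mu_rx^2-\mu_r^{-1}\partial_x^2\big)+\frac\nu2\big(\mu_zy^2-\mu_z^{-1}\partial_y^2\big).
\end{align}
Because the metric is even in $z$, the operator $P_1$ is a combination of $x^3$, $xy^2$, $x\partial_x^2$ and $x\partial_y^2$ with scalar coefficients, and of $x$, $y$, $\partial_x$ and $\partial_y$ with constant matrix coefficients. The Taylor remainder $P_2$ is a second-order operator whose coefficients are bounded on the support of $\rho$ by a polynomial in $|x|$, $|y|$ and $|\omega|$, uniformly in $\eps$.

Let $f_{nl}$ be the normalized Hermite eigenfunctions of $h_L$. By Eq.~(\ref{eq:S}), the spinor $G_0=f_{nl}w_s$ solves $P_0G_0=0$ when
\begin{equation}
 \omega=\omega_{nls}(L):=(n+\tfrac12)\kappa+(l+\tfrac12)\nu+s\lambda. \label{eq:levels}
\end{equation}
Next we solve $P_0G_1=-P_1G_0$. The right side is a sum of a bounded number of Hermite functions multiplied by eigenvectors of $S$. The cubic terms of $P_1$ change $(n,l)$ by $(\pm1,0)$, $(\pm3,0)$ or $(\pm1,\pm2)$ and leave the spinor unchanged. The linear terms change $n$ or $l$ by one unit, and change the eigenvalue of $S$ by $0$ or $\pm1$. Up to sign, the eigenvalues of $P_0/u^t$ on these terms are therefore among
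\begin{equation}
 \kappa,\quad3\kappa,\quad\kappa\pm2\nu,\quad\nu,\quad\kappa\pm\varpi,\quad\nu\pm\varpi.
\end{equation}
Stability and Eq.~(\ref{eq:nonres}) keep all of them away from zero. Hence $G_1$ is obtained by dividing term by term, and
\begin{equation}
 P(G_0+\sqrt\eps\,G_1)=\eps^2\big(P_1G_1+P_2G_0+\sqrt\eps\,P_2G_1\big). \label{eq:resid}
\end{equation}

Now let $\Psi(t)$ be the result of applying $\frac12(1-\eps\mathcal D)$ to the spinor (\ref{eq:ansatz}) with $G=\mathcal K_L\rho\,(G_0+\sqrt\eps\,G_1)$. Its time dependence is the phase $e^{-i(E/\eps+\omega)t}$. Derivatives of $\rho$ are supported where $|x|+|y|\gtrsim\eps^{-1/2}$, so they contribute less than any power of $\eps$. Equations (\ref{eq:P}) and (\ref{eq:resid}) thus give $\|(1+\eps\mathcal D)\Psi\|=O(\eps^2)$. On the spinor (\ref{eq:ansatz}), the operator $\frac12(1-\eps\mathcal D)$ acts as the constant matrix $\frac12(1-iu_a\gamma^a)$ up to $O(\sqrt\eps)$ in norm, and this matrix fixes $w_s$. Thus $\Psi(0)=\Phi_L[f_{nl}\chi_s]+O(\sqrt\eps)$. Equation (\ref{eq:duhamel}) and unitarity then imply
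\begin{equation}
 U(t)\Phi_L[f_{nl}\chi_s]=e^{-i(E/\eps+\omega_{nls})t}\,\Phi_L[f_{nl}\chi_s]+O(\sqrt\eps+\eps t). \label{eq:single}
\end{equation}

The constant in Eq.~(\ref{eq:single}) involves only finitely many moments and derivatives of $f_{nl}$ and powers of $\omega$, so it grows at most polynomially in $n+l$. We may therefore sum over the Hermite expansion of any Schwartz function $f$, at the cost of a factor $\|f\|_*$. The remainder for a given $L$ contains only the Fourier modes $L/\eps\pm1/2$. Consequently, the remainders with $L/\eps$ even are mutually orthogonal, as are those with $L/\eps$ odd. For any amplitudes $c_L$, any profiles $f_L$ and all $t\geq0$, we arrive at
\begin{equation}
 \Big\|U(t)\sum_Lc_L\Phi_L[f_L]-\sum_Lc_Le^{-iE(L)t/\eps}\Phi_L[e^{-itH_L}f_L]\Big\|\lesssim(\sqrt\eps+\eps t)\Big(\sum_L|c_L|^2\|f_L\|_*^2\Big)^{1/2}, \label{eq:prop}
\end{equation}
where
\begin{equation}
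 H_L=h_L+\tfrac12\lambda(L)\sigma_3.
\end{equation}
Equation (\ref{eq:prop}) controls the exact Dirac evolution for all $t=o(1/\eps)$. Without $G_1$, the argument would reach only $t=o(\eps^{-1/2})$, which is too short for spin-curvature coupling to affect the visibility.

Two features of this evolution matter below. First, the angular velocity $\Omega(L)$ varies across the packet, so the packet is sheared. The vanishing expansion of the geodesic congruence, invoked in Ref.~\cite{BM}, does not prevent this. Second, the group angular velocity $\partial_L(E+\eps\omega_{nls})$ contains the spin-dependent term $\eps s\lambda'$, which is the effect of spin-curvature coupling. To check this identification, consider a classical body with aligned spin $\eps s$ and total angular momentum $J=L+\eps s$ per unit mass. To first order in the spin, its conserved charge associated with $\xi$ \cite{Dixon} is $\mathcal E-\Omega J=\sqrt{-\xi\cdot\xi}-\eps s\varpi$. At fixed $\Omega$, the square root is stationary in $r$ on the geodesic. Hence $\mathcal E=E(J)-\eps s\varpi=E(L)+\eps s\lambda$ to first order, in agreement with Eq.~(\ref{eq:levels}).

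\section{Interferometric Visibility around a Rotating Body}
\label{sec:vis}

\subsection{The Interferometer}

The arms are the two circular geodesics at a given radius. Let $L_\pm$ be the points of $\eps\mathbb Z$ nearest to their angular momenta, and let a subscript $\pm$ denote evaluation at $L_\pm$. The radii $r_\pm$ then agree up to $O(\eps)$. The arms separate at $t=\phi=0$ and meet for the $N$th time at
\begin{equation}
 t_N=\frac{2\pi N}{\Omega_+-\Omega_-},\qquad\phi_N=\Omega_+t_N, \label{eq:meet}
\end{equation}
after the proper times $\tau_\pm=t_N/u^t_\pm$. We recombine them at one of these events, and write $t=t_N$ from now on. For a rotating source, $\phi_1$ differs from $\pi$ in general.

Once the packet has a shape, the beam splitters must be specified. We take ideal, instantaneous, semitransparent mirrors that preserve the spin, as in Ref.~\cite{BM}. Reflection at the angle $\phi_0$ is the unitary operator
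\begin{equation}
 (\mathcal B_{\phi_0}\psi)(r,\phi,z)=e^{i(L_++L_-)(\phi-\phi_0)/\eps}\,T_-\,e^{i\Sigma_3(\phi-\phi_0)}\,T_+^\dagger\,\psi(r,2\phi_0-\phi,z). \label{eq:mirror}
\end{equation}
The first factor supplies the angular momentum needed when $L_-\ne-L_+$. The matrices change the velocity while keeping the spin fixed relative to nonrotating axes. The beam splitter maps the amplitudes $(\psi_+,\psi_-)$ in its two ports to $(\psi_++i\mathcal B^\dagger\psi_-,\,i\mathcal B\psi_++\psi_-)/\sqrt2$. For a normalized input $(\psi,0)$ and a controllable phase $\Upsilon$ in the counter-rotating arm, the detection probabilities and the visibility are
\begin{equation}
 \mathcal P_\pm=\tfrac12\big[1\mp\mathrm{Re}(e^{i\Upsilon}\mathcal A)\big],\qquad\mathcal V=|\mathcal A|,\qquad\mathcal A=\langle\mathcal B_{\phi_N}U(t)\psi\,|\,U(t)\mathcal B_0\psi\rangle.
\end{equation}

For integer $k$, write $L=L_++\eps k$ and $\bar L=L_--\eps k$. We take the input
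\begin{equation}
 \psi\propto\sum_{|\eps k|\le q_0}c_k\Phi_L[f_L],\qquad p_k:=|c_k|^2\propto p(k/\Delta),\qquad\sum_kp_k=1,\qquad1\le\Delta\lesssim\eps^{-1/2}. \label{eq:input}
\end{equation}
Here $q_0$ is a small constant, $p\geq0$ is a Schwartz function with $p(0)>0$, and the normalized profile $f_L$ is a smooth function of $L$ with values in Schwartz space. For $c_k>0$ and Gaussian $p$, the packet is centered at $\phi=0$ with angular width of order $1/\Delta$. The choice $\Delta\sim\eps^{-1/2}$ gives comparable widths in all three directions.

Since $T_+^\dagger T_L=1+O(\eps|k|)$ and $T_-=T_{\bar L}+O(\eps|k|)$, substituting Eq.~(\ref{eq:Phi}) into Eq.~(\ref{eq:mirror}) gives
\begin{equation}
 \mathcal B_{\phi_0}\Phi_L[f]=e^{i(L-\bar L)\phi_0/\eps}\,\Phi_{\bar L}[\mathcal T_kf]+O\big(\eps(1+|k|)\|f\|\big), \label{eq:Bphi}
\end{equation}
where
\begin{equation}
 (\mathcal T_kf)(x,y)=f(x-d_k,y),\qquad d_k=\frac{r(L)-r(\bar L)}{\sqrt\eps}=O\big(\sqrt\eps\,(1+|k|)\big).
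\end{equation}
The translation appears because a reflected component is generally not at the radius of its new circular orbit. The remainder in Eq.~(\ref{eq:Bphi}) contains only Fourier modes within $3/2$ of $\bar L/\eps$. These remainders thus add in quadrature up to a constant, and their total is $O(\eps\Delta)=O(\sqrt\eps)$. Moreover, $\|\mathcal T_kf_L\|_*$ grows polynomially in $d_k$, all moments of $d_k$ with respect to $p_k$ are bounded, and $e^{-itH_L}$ is bounded in the norm $\|\cdot\|_*$ uniformly in $t$. Applying Eq.~(\ref{eq:prop}) to each arm and then using Eq.~(\ref{eq:iso}), we obtain
\begin{align}
 \mathcal V&=\Big|\sum_kp_k\,e^{i\Theta_k}\,\big\langle\mathcal T_ke^{-itH_L}f_L\,\big|\,e^{-itH_{\bar L}}\mathcal T_kf_L\big\rangle\Big|+O(\sqrt\eps+\eps t), \label{eq:master}\\
 \Theta_k&=\frac t\eps\big[E(L)-E(\bar L)\big]-2k\phi_N.
\end{align}
This formula holds for every packet of the form (\ref{eq:input}), including those whose spin is entangled with the transverse motion.

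\subsection{Gaussian Packets}

Let $p_k\propto e^{-k^2/2\Delta^2}$ and $f_L=f_{00}\chi$, where $f_{00}$ is the ground state of $h_L$ and $\chi$ is any spin state. The matrix element in Eq.~(\ref{eq:master}) then factorizes. Its spin part is $\sum_s|\langle\chi_s|\chi\rangle|^2e^{ist[\lambda(L)-\lambda(\bar L)]}$.

For the radial part, write $\mu=\mu_r(L)$ and $\kappa=\kappa(L)$, and use a bar for values at $\bar L$. We need the expectation value, in the state $(\mu/\pi)^{1/4}e^{-\mu(x-d_k)^2/2}$, of the oscillator propagator
\begin{equation}
 \sqrt{\frac{\bar\mu}{2\pi i\sin\bar\kappa t}}\,\exp\Big\{\frac{i\bar\mu}4\Big[(x_1-x_2)^2\cot\frac{\bar\kappa t}2-(x_1+x_2)^2\tan\frac{\bar\kappa t}2\Big]\Big\}.
\end{equation}
The double Gaussian integral separates in the variables $x_1\pm x_2$. Including the phase $e^{i\kappa t/2}$ from the other arm, the result is $R_r\,e^{-Zd_k^2}$, where
\begin{equation}
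 R_r=e^{i(\kappa-\bar\kappa)t/2}\Big[1+\frac{(\mu-\bar\mu)^2}{4\mu\bar\mu}\big(1-e^{-2i\bar\kappa t}\big)\Big]^{-1/2},\qquad
 Z=\frac{\mu\bar\mu\,(1-e^{-i\bar\kappa t})}{\mu+\bar\mu+(\mu-\bar\mu)e^{-i\bar\kappa t}}. \label{eq:RZ}
\end{equation}
By continuity, this holds for all $t$. We have $|R_r|\le1$, and $\mathrm{Re}\,Z\ge0$ because $1/Z=1/\bar\mu-(i/\mu)\cot(\bar\kappa t/2)$. The vertical part $R_z$ is given by the expression for $R_r$ with $(\kappa,\mu_r)$ replaced by $(\nu,\mu_z)$.

To perform the sum over $k$, we introduce a measure $\delta$ of the asymmetry between the arms. It is the largest absolute value, for $|q|\le q_0$ and $Y\in\{E,r,\kappa,\nu,\mu_r,\mu_z\}$, of $Y(L_++q)-Y(L_--q)$ and its first three derivatives in $q$. Always $\delta=O(1)$, and $\delta=0$ for a static metric with $L_-=-L_+$. Taylor's theorem and Eq.~(\ref{eq:meet}) give, for $t\geq t_1$,
\begin{align}
 \Theta_k&=\Theta_0-2\pi Nk+\tfrac12\eps t(\Omega'_+-\Omega'_-)k^2+O(\delta\eps^2|k|^3t),\nonumber\\
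 t[\lambda(L)-\lambda(\bar L)]&=t(\lambda_+-\lambda_-)+\eps t(\lambda'_++\lambda'_-)k+O(\eps^2k^2t),\nonumber\\
 d_k&=\sqrt\eps\,(r'_++r'_-)k+O(\sqrt\eps+\eps^{3/2}k^2),\\
 R_rR_z&=(R_rR_z)_{k=0}+O(\delta\eps|k|t),\qquad Z=Z_0+O(\eps|k|t),\nonumber
\end{align}
where $Z_0$ is the value of $Z$ at $k=0$, and $r'_++r'_-=O(\delta)$. The term $2\pi Nk$ drops out of the exponential. Every factor of the summand has modulus at most one, and $|e^{-z_1}-e^{-z_2}|\le|z_1-z_2|$ in the right half-plane. Using $\sum_kp_k|k|^j\lesssim\Delta^j$ and $\eps\Delta^2\lesssim1$, we see that dropping all the remainders changes the sum by $O(\sqrt\eps+(1+\delta\Delta)\eps t)$. At a further cost $O(\eps t)$, the remaining coefficients can be evaluated at the common radius of the arms.

For each $s$, we are left with $\sum_kp_k\exp(i\beta_sk-Qk^2/2)$, where
\begin{equation}
 \beta_s=s\eps t(\lambda'_++\lambda'_-),\qquad Q=2\eps(r'_++r'_-)^2Z_0-i\eps t(\Omega'_+-\Omega'_-).
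\end{equation}
A sum over the integers differs from the corresponding integral by at most the total variation of the summand, which here is $O(\Delta^{-1}+|\beta_s|+\Delta|Q|)$. The tails $|\eps k|>q_0$ are exponentially small. The integral equals $\Xi^{-1/2}\exp(-\Delta^2\beta_s^2/2\Xi)$ with $\Xi=1+\Delta^2Q$, and it has the same value for both $s$. Finally, Eqs.~(\ref{eq:theta}) and (\ref{eq:meet}) give $t(\lambda_+-\lambda_-)=2\pi N-\vartheta(\tau_++\tau_-)$. Since $\sqrt\eps\lesssim1/\Delta$, we have shown that
\begin{equation}
 \boxed{\;\mathcal V=\mathcal V_W\,\frac{\mathcal V_\perp}{\sqrt{|\Xi|}}\,\exp\Big[-\frac{(\eps\Delta t)^2}8(\lambda'_++\lambda'_-)^2\,\mathrm{Re}\,\frac1\Xi\Big]+O\Big(\frac1\Delta+(1+\delta\Delta)\,\eps t\Big),\;} \label{eq:main}
\end{equation}
where $\eps\Delta t$ denotes the product of $\eps$, $\Delta$ and $t$, and
\begin{align}
 \mathcal V_W&=\Big[\cos^2\frac{\vartheta(\tau_++\tau_-)}2+\langle\chi|\sigma_3|\chi\rangle^2\sin^2\frac{\vartheta(\tau_++\tau_-)}2\Big]^{1/2}, \label{eq:VW}\\
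 \mathcal V_\perp&=\Big[1+\Big(\frac{\mu_{r+}^2-\mu_{r-}^2}{2\mu_{r+}\mu_{r-}}\Big)^2\sin^2\kappa_-t\Big]^{-1/4}\Big[1+\Big(\frac{\mu_{z+}^2-\mu_{z-}^2}{2\mu_{z+}\mu_{z-}}\Big)^2\sin^2\nu_-t\Big]^{-1/4},\\
 \Xi&=1+\eps\Delta^2\big[2(r'_++r'_-)^2Z_0-it(\Omega'_+-\Omega'_-)\big].
\end{align}
This is our main result. Its error constant depends only on finitely many derivatives of the metric near the orbits and on the margins in the stated assumptions. It is therefore uniform on compact families of metrics and orbits satisfying them.

The factor $\mathcal V_W$ comes from the Wigner rotation. For a spin in the orbital plane it is Eq.~(\ref{eq:old}), evaluated at a meeting event, and it depends on the sum of the proper times. The factors $\mathcal V_\perp$ and $|\Xi|^{-1/2}$ describe the which-way information stored in the shape of the packet. They equal one in a static spacetime. In a rotating spacetime, at fixed $N$ and fixed $\eps\Delta^2$, they are independent of $\hbar$, just as $\mathcal V_W$ is. The exponential is the effect of spin-curvature coupling, which separates the recombined packets by the angle $\beta_s$. In a static spacetime $\lambda'_+=\lambda'_-=\lambda'$, and Eq.~(\ref{eq:main}) reduces to
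\begin{equation}
 \mathcal V=\mathcal V_W\,e^{-(\eps\Delta\lambda')^2t^2/2}+O(\Delta^{-1}+\eps t). \label{eq:static}
\end{equation}

The spin can also be made to read the difference of the proper times. Replace $e^{i\Sigma_3(\phi-\phi_0)}$ by $\Sigma_1$ in Eq.~(\ref{eq:mirror}), so that each reflection turns the spin through $\pi$ about the radial direction. Then Eq.~(\ref{eq:Bphi}) holds with $\mathcal T_kf$ replaced by $\sigma_1e^{i\sigma_3\phi_0}\mathcal T_kf$, and the spin phase becomes $s\{t[\lambda(L)+\lambda(\bar L)]-2\phi_N\}$. At $k=0$, the quantity in braces is $-2\pi N-\vartheta(\tau_+-\tau_-)$. The same derivation gives Eq.~(\ref{eq:main}) with
\begin{equation}
 \tau_++\tau_-\to\tau_+-\tau_-,\qquad\lambda'_++\lambda'_-\to\lambda'_+-\lambda'_-. \label{eq:flip}
\end{equation}
With these mirrors, $\mathcal V_W$ measures the gravitomagnetic clock effect between meeting events. All the factors equal one in every static spacetime, so this arrangement is a null test of frame dragging.

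\subsection{Loss of the Revivals}

Equation (\ref{eq:main}) contains two decay times, one for shear and one for spin-curvature coupling:
\begin{equation}
 t_{\rm sh}=\frac1{\eps\Delta^2|\Omega'_+-\Omega'_-|},\qquad t_{\rm sc}=\frac2{\eps\Delta|\lambda'_++\lambda'_-|}.
\end{equation}
In a static spacetime, Eq.~(\ref{eq:static}) shows that the visibility tends to zero throughout $t_{\rm sc}\ll t\ll1/\eps$. For $\delta\sim1$, however, the error in Eq.~(\ref{eq:main}) is small only when $t\ll1/(\eps\Delta)$. To cover later times, and packets that are not Gaussian, we return to Eq.~(\ref{eq:master}). Fix a metric and a radius with $\Omega'_+\ne\Omega'_-$, and take $q_0$ small enough that $\Omega'(L)-\Omega'(\bar L)$ stays away from zero.

Let $|j\rangle$ and $|\bar\jmath\rangle$ be the eigenstates of $H_L$ and $H_{\bar L}$, with $j=(n,l,s)$ and $|j|=n+l$. The sum in Eq.~(\ref{eq:master}) becomes $\sum_{j,\bar\jmath}\sum_ka_ke^{i\Lambda(k)}$, where
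\begin{equation}
 a_k=p_k\langle f_L|j\rangle\langle j|\mathcal T_k^\dagger|\bar\jmath\rangle\langle\bar\jmath|\mathcal T_kf_L\rangle,\qquad\Lambda(k)=\Theta_k+t[\omega_j(L)-\omega_{\bar\jmath}(\bar L)].
\end{equation}
The two outer matrix elements, and their derivatives with respect to $L$, $\bar L$ and $d_k$, decrease faster than any power of $|j|$ and $|\bar\jmath|$ respectively, with at most polynomial growth in $d_k$. The middle one is bounded, and its derivatives grow at most polynomially. A unit step in $k$ changes $L$, $\bar L$ and $d_k$ by $O(\sqrt\eps)=O(1/\Delta)$. Hence, setting $a_k=0$ for $|\eps k|>q_0$, we have for every fixed $K$
\begin{equation}
 \Delta|a_k|+\Delta^2|a_{k+1}-a_k|\lesssim(1+|k|/\Delta)^{-K}(1+|j|+|\bar\jmath|)^{-K}. \label{eq:ak}
\end{equation}
The terms with $|j|+|\bar\jmath|>\eps^{-1/2}$ thus contribute $O(\eps)$. For the others,
\begin{equation}
 \frac{d^2\Lambda}{dk^2}=\eps t\big[\Omega'(L)-\Omega'(\bar L)+O(\sqrt\eps)\big],
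\end{equation}
whose modulus lies between two positive multiples of $\eps t$ when $\eps$ is small.

We now use van der Corput's estimate (Theorem 2.2 of Ref.~\cite{GK}). If a real $C^2$ function satisfies $b\le|d^2\Lambda/dk^2|\le c_0b$ on an interval of length $\ell\geq1$, with $b>0$ and $c_0$ fixed, then the sum of $e^{i\Lambda(k)}$ over the integers in that interval is $O(\ell b^{1/2}+b^{-1/2})$. Summing by parts outward from $k=0$ gives
\begin{equation}
 \Big|\sum_ka_ke^{i\Lambda(k)}\Big|\lesssim\sum_k|a_{k+1}-a_k|\big[(1+|k|)(\eps t)^{1/2}+(\eps t)^{-1/2}\big].
\end{equation}
We insert Eq.~(\ref{eq:ak}), sum over $j$ and $\bar\jmath$, and add the error of Eq.~(\ref{eq:master}). The result is
\begin{equation}
 \mathcal V\lesssim\sqrt{t_{\rm sh}/t}+\sqrt{\eps t},\qquad t_1\le t=t_N\le1/\eps. \label{eq:norev}
\end{equation}
Thus, for every packet of the form (\ref{eq:input}) and every spin state, there is no revival in the range $t_{\rm sh}\ll t\ll1/\eps$. The factor $|\Xi|^{-1/2}$ in Eq.~(\ref{eq:main}) shows that the power $1/2$ in the first term is sharp.

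\subsection{Kerr Spacetime and an Earth-like Environment}
\label{sec:kerr}

Consider the Kerr metric with mass $M$ and rotation parameter $0\le a\le M$, in Boyer-Lindquist coordinates. On the equator, $\det(\partial_rg_{AB})=-4M/r$ and $g_{rr}\det(g_{AB})=-r^2$, so Eq.~(\ref{eq:theta}) gives the known value $\vartheta=\sqrt{M/r^3}$ \cite{Rindler}. Define $v=\sqrt{M/r}$, $\alpha=a\vartheta$ and
\begin{equation}
 C_\pm=1-3v^2\pm2\alpha,\qquad D_\pm=1-6v^2\pm8\alpha-\frac{3a^2}{r^2},\qquad F_\pm=1\mp4\alpha+\frac{3a^2}{r^2}.
\end{equation}
The circular geodesics have \cite{BPT,Aliev}
\begin{equation}
 \Omega_\pm=\frac{\pm\vartheta}{1\pm\alpha},\quad u^t_\pm=\frac{1\pm\alpha}{\sqrt{C_\pm}},\quad E_\pm=\frac{1-2v^2\pm\alpha}{\sqrt{C_\pm}},\quad\kappa_\pm^2=\Omega_\pm^2D_\pm,\quad\nu_\pm^2=\Omega_\pm^2F_\pm.
\end{equation}
Both are stable outside the innermost stable counter-rotating orbit, where $D_+\geq D_->0$. We have $\varpi_\pm=\Omega_\pm\sqrt{C_\pm}$, and
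\begin{equation}
 C_\pm-D_\pm=F_\pm-C_\pm=3\Big(v\mp\frac ar\Big)^2>0, \label{eq:gap}
\end{equation}
because $a/r\le v^2<v$. Therefore $\kappa<|\varpi|<\nu$, and the conditions (\ref{eq:nonres}) hold at every such radius.

Differentiation gives $dE_\pm/dr=v^2D_\pm/(2rC_\pm^{3/2})$. Using $dE=\Omega\,dL$, we obtain all the quantities entering Eq.~(\ref{eq:main}):
\begin{align}
 &t_N=\frac{\pi N(1-\alpha^2)}\vartheta,\qquad\vartheta\tau_\pm=\pi N(1\mp\alpha)\sqrt{C_\pm},\qquad r'_\pm=\pm\frac{2C_\pm^{3/2}}{v(1\pm\alpha)D_\pm},\nonumber\\
 &\Omega'_\pm=-\frac{3C_\pm^{3/2}}{r^2(1\pm\alpha)^3D_\pm},\qquad\lambda'_\pm=\Omega'_\pm\Big[1-\sqrt{C_\pm}+\frac{(1\pm\alpha)(v^2\mp\alpha)}{\sqrt{C_\pm}}\Big], \label{eq:kerr}\\
 &\mu_{r\pm}=\frac{\vartheta r^2}{r^2-2Mr+a^2}\sqrt{\frac{D_\pm}{C_\pm}},\qquad\mu_{z\pm}=\vartheta r^2\sqrt{\frac{F_\pm}{C_\pm}}.\nonumber
\end{align}
No expansion in $M/r$ or $a/M$ has been made. The sum $\tau_++\tau_-$ is even in $a$. With spin-preserving mirrors, the Wigner angle in Eq.~(\ref{eq:VW}) therefore contains no gravitomagnetic term of first order in $a$.

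It remains to check that the decay rates do not vanish. Since $C_\pm<1$ and $\alpha\le v^3<v^2$, the bracket in $\lambda'_\pm$ is positive, so $\lambda'_\pm<0$. To compare $\Omega'_+$ with $\Omega'_-$, replace $\pm\alpha$ by a variable $\tilde\alpha\in[-\alpha,\alpha]$, keeping $v$ and $a^2/r^2$ fixed. Then $C$ and $D$ are linear in $\tilde\alpha$, so Eq.~(\ref{eq:gap}) implies $0<D<C$ on the whole interval, and
\begin{equation}
 \frac\partial{\partial\tilde\alpha}\ln\frac{(1+\tilde\alpha)^3D}{C^{3/2}}=\frac3{1+\tilde\alpha}+\frac8D-\frac3C>0.
\end{equation}
It follows that $\Omega'_+>\Omega'_-$ for every $a>0$. Hence the revivals of Eq.~(\ref{eq:old}) die out for every pair of stable Kerr orbits: according to Eq.~(\ref{eq:static}) if $a=0$, and according to Eq.~(\ref{eq:norev}) if $a>0$. At fixed $r$ we also have $\delta\lesssim a/M+\eps$ and $\Omega'_+-\Omega'_-\gtrsim a/M$. The error in Eq.~(\ref{eq:main}) is thus $O(1/\Delta)$ up to any fixed multiple of $\min(t_{\rm sh},t_{\rm sc})$, uniformly as $a\to0$, so that formula also describes the crossover between the two decays.

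It is convenient to express the width of the packet through
\begin{equation}
 X=\frac{\eps\Delta^2}{r^2\vartheta}=\frac{m\,v_\Delta^2}{\hbar\vartheta},
\end{equation}
where $v_\Delta=\eps\Delta/r$ is the spread of $L$ divided by the radius. As an example, take $a=M$, $r=16M$, $X=1$, $N=1$ and a spin in the orbital plane. Then $(C_+,C_-)=(27,25)/32$, $(D_+,D_-)=(189,125)/256$ and $(F_+,F_-)=(243,275)/256$. Substitution gives $\mathcal V_W\simeq0.952$, $\mathcal V_\perp\simeq0.996$ and $\Xi\simeq2.00-4.11i$. As $\eps\to0$, the visibility at the first meeting therefore tends to about $0.44$, whereas the Wigner rotation alone predicts $0.95$.

In an Earth-like environment, at leading order in $v$ and $\alpha$, we have $\Omega'_+-\Omega'_-\simeq48\alpha/r^2$ and $\lambda'_\pm\simeq-15v^2/(2r^2)$. Shear thus acts before spin-curvature coupling when $\Delta>5v^2/(32\alpha)$. Well above this threshold, the leading term of Eq.~(\ref{eq:main}) for a spin in the orbital plane is approximately
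\begin{equation}
 \Big|\cos\frac{3\pi NM}{2r}\Big|\,\big[1+(48\pi N\alpha X)^2\big]^{-1/4}. \label{eq:earth}
\end{equation}
For the Earth ($M\simeq4.4$ mm, $a\simeq3.3$ m) and $r=7000$ km, we have $v^2\simeq6.3\times10^{-10}$ and $\alpha\simeq1.2\times10^{-11}$, and the threshold is $\Delta\simeq8$. At $N=1$, the first factor in Eq.~(\ref{eq:earth}) differs from one by about $4\times10^{-18}$, whatever the width of the packet. The second differs from one by about $8\times10^{-19}X^2$, so it can be enhanced by localizing the packet. For a neutron, $48\pi\alpha X$ reaches one at $v_\Delta\simeq0.2$ m/s. These terrestrial figures indicate scales only. We have not evaluated the constants in the remainder, which depend on $X$ and on the gaps (\ref{eq:gap}).

\section{Conclusions}
\label{sec:con}

In this article, we obtained from the Dirac equation the visibility of a spin-$1/2$ quanton in a superposition of co-rotating and counter-rotating circular orbits. The result, Eq.~(\ref{eq:main}), includes spin-curvature coupling and the deformation of the packet, holds in strong fields, and comes with an error estimate. It contains the Wigner rotation formula of Ref.~\cite{BM} as one factor and answers the question about spin-curvature coupling raised there. That coupling damps the revivals with a Gaussian envelope in the Schwarzschild spacetime. Around a rotating black hole, the unequal shear of the two arms lowers the visibility at order $\hbar^0$ and damps the revivals as $t^{-1/2}$. If the spin is reversed in one arm, every factor that reduces the visibility is due to the rotation of the source.

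Our analysis is restricted to stable equatorial orbits and to times $t\ll1/\eps$. It makes no statement about later times, at which the discreteness of the angular momentum might produce revivals of another kind. The visibility formulas also refer to ideal mirrors, and a recombiner with matter-wave lenses adapted to the time of flight could compensate for the deformation. The propagation law (\ref{eq:prop}) does not depend on the beam splitters, so it can be used to design such a device.

\end{document}
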